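\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\onorm}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\lr}[1]{\langle#1\rangle}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short derivation of the 1d Gross--Pitaevskii equation\\
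for strongly confined 3d bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Boßmann and Teufel proved that a condensate of $N$ bosons in a cigar-shaped trap
of width $\eps$, with scattering length of order $\eps^2/N$, evolves according
to the one-dimensional Gross--Pitaevskii equation as $(N,\eps)\to(\infty,0)$,
provided that $N\eps^\delta\to0$ for some $\delta<\frac25$. We give a short,
self-contained proof. It is a Grönwall estimate for the probability that $k$
given particles all lie in the condensate, where $k$ is large. For this quantity
an upper bound on the energy per particle suffices, and neither a sharp kinetic
energy estimate nor a result for softer interactions is needed. The proof also
removes the condition relating $N$ and $\eps$.
\end{abstract}

\section{Introduction}

Let $N$ bosons move in $\R^3$, with coordinates $z=(x,y)\in\R\times\R^2$, in a
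trap of width $\eps\in(0,1)$ in the $y$-directions. Their Hamiltonian is
\begin{equation}\label{H}
H(t)=\sum_{j=1}^N\big(K_j+V(t,z_j)\big)+\sum_{i<j}w_\mu(z_i-z_j),\qquad
K:=-\Delta+\frac{1}{\eps^2}\Big(V^\perp\big(\tfrac y\eps\big)-E_0\Big).
\end{equation}
Here $V$ is an external field and $E_0$ is the lowest eigenvalue of
$-\Delta_y+V^\perp$, with normalised eigenfunction $\chi$. Subtracting $E_0$
changes the wavefunction only by a phase. The repulsive interaction is in the
Gross--Pitaevskii scaling,
\[
w_\mu(z):=\mu^{-2}w(z/\mu),\qquad \mu:=\eps^2/N .
\]
Let $\psi(t)$ solve $\ii\partial_t\psi=H(t)\psi$ with a symmetric initial datum
$\psi_0$, and let $\gamma^{(k)}(t):=\Tr_{k+1,\dots,N}|\psi(t)\rangle\langle\psi(t)|$
be its reduced density matrices. The claim is that an initial condensate in the
state $\Phi_0(x)\chi^\eps(y)$, where $\chi^\eps(y):=\eps^{-1}\chi(y/\eps)$,
evolves into a condensate in the state
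\[
\varphi(t,z):=\Phi(t,x)\chi^\eps(y).
\]
The function $\Phi$ solves the one-dimensional Gross--Pitaevskii equation
\begin{equation}\label{GP}
\ii\partial_t\Phi=\big(-\partial_x^2+V_0+b|\Phi|^2\big)\Phi,\qquad
\Phi(0)=\Phi_0,\qquad b:=8\pi a\int_{\R^2}\chi^4,
\end{equation}
where $V_0(t,x):=V(t,(x,0))$ and $a$ is the scattering length of $w$.

This was proved by Boßmann and Teufel \cite{BT}, who adapted Pickl's method
\cite{pickl2015} and built on Boßmann's treatment of softer interactions
\cite{B1}. Their argument needs the kinetic energy of the particles outside the
condensate to be small. In the Gross--Pitaevskii scaling this holds only away
from the collisions, and proving it there is a large part of their work. We use
a different functional, for which it is enough that this kinetic energy is
\emph{bounded}. The estimates then reduce to Hardy's inequality, the
one-dimensional Sobolev inequality and the symmetry of $\psi$.

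Without confinement, the Gross--Pitaevskii equation was derived by Erd\H os,
Schlein and Yau \cite{ESY2009,ESY2010}, whose hierarchy method also requires only
bounded energy per particle. Quantitative derivations are given in
\cite{pickl2015,BdOS,BS}, and a shorter one by Brennecke and Kroschinsky
\cite{BK}. The ground state in elongated traps was analysed by Lieb, Seiringer
and Yngvason \cite{LSY}. Dimensional reduction of the dynamics was studied for
softer interactions in \cite{CH2013,CH2017,KT,B1}, and for disc-shaped traps up
to the Gross--Pitaevskii scaling in \cite{B2}. Rosenzweig \cite{Ros} applied
Pickl's method to one-dimensional bosons with a contact interaction.
Remark~\ref{rem:credit} lists the ideas that we take from earlier work.

\medskip\noindent{\bf Notation.}
We fix $T>0$, consider $|t|\le T$ and $N\ge2$, and usually omit the argument $t$.
The constants in $\ls$ and $O(\cdot)$ may depend on $w$, $V^\perp$, $V$,
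$\Phi_0$, $T$ and the energy bound $M$ in A4 below, but not on $N$, $\eps$, $k$
or $t$. Norms without a subscript are $L^2$-norms, and scalar products are linear
in the second entry. We write $F_{ij}:=F(z_i-z_j)$ for a function $F$ on $\R^3$
and $F_{ij}:=F(x_i-x_j)$ for a function on $\R$, except that
$w_{ij}:=w_\mu(z_i-z_j)$.

\section{Main Result}

The renormalised energy per particle and its effective counterpart are
\[
E(t):=\tfrac1N\lr{\psi,H(t)\psi},\qquad
\mathcal E(t):=\int_\R\Big(|\Phi'|^2+V_0|\Phi|^2+\tfrac b2|\Phi|^4\Big)\d x .
\]
We make the following assumptions.
\begin{itemize}
\item[A1] \emph{Interaction.} The function $w$ is bounded, radial, non-negative
and supported in $\{|z|\le1\}$.
\item[A2] \emph{Confining potential.} The function $V^\perp$ is bounded below and
$-\Delta_y+V^\perp$ is self-adjoint. Its lowest eigenvalue $E_0$ is simple and
lies below the essential spectrum. The eigenfunction $\chi$ is real and belongs
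to $C^2_{\mathrm b}(\R^2)$.
\item[A3] \emph{External field.} The real function $V$ is $C^1$ in $t$ for each
$z$. For each $t$, the functions $V$ and $\dot V$ are $C^1$ in $z$, we have
$V,\dot V,\nabla_yV,\nabla_y\dot V\in L^\infty(\R^3)$, and $V_0\in H^4(\R)$.
\item[A4] \emph{Initial data.} The function $\Phi_0\in H^2(\R)$ is normalised.
Along some sequence $(N,\eps)\to(\infty,0)$, the data
$\psi_0=\psi_0^{N,\eps}\in\mathcal D(H(0))$ are symmetric and normalised, and
\[
\Tr\big|\gamma^{(1)}(0)-|\varphi(0)\rangle\langle\varphi(0)|\big|\to0,
\qquad E(0)\le M
\]
for some constant $M$.
\end{itemize}
Assumptions A1--A3 are those of \cite{BT}, where $V$ is called $V^\parallel$. We
understand the bounds in A3 to be locally uniform in $t$. This is implicit in
\cite{BT}, whose estimates integrate such norms over time.

\begin{thm}\label{thm}
Assume A1--A4. Then, along the sequence in A4 and for all $T>0$ and
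$n\in\mathbb N$,
\begin{equation}\label{T1}
\sup_{|t|\le T}\Tr\Big|\gamma^{(n)}(t)-|\varphi(t)\rangle\langle\varphi(t)|^{\otimes n}\Big|\to0 .
\end{equation}
If in addition $E(0)\to\mathcal E(0)$, then
\begin{equation}\label{T2}
\sup_{|t|\le T}|E(t)-\mathcal E(t)|\to0 .
\end{equation}
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Theorem~1 of \cite{BT} is the special case in which $E(0)\to\mathcal E(0)$
and $N\eps^\delta\to0$ for some $\delta\in(0,\frac25)$. That the second
condition should be unnecessary was suggested in \cite[Remark~1e]{BT}.
\item The product state $\psi_0=\varphi(0)^{\otimes N}$ satisfies A4, although
its energy does not converge to $\mathcal E(0)$ when $w\neq0$.
\item Corollary~\ref{cor} gives a rate for \eqref{T1}.
\end{enumerate}
\end{remark}

We recall the standard facts about the two evolutions. The field $V$ is a
bounded, strongly $C^1$ perturbation. Hence $\psi\in C^1(\R,L^2)$, and $\psi(t)$
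stays normalised, symmetric and in $\mathcal D(H(0))$ \cite[Section~X.12]{RS}.
Equation \eqref{GP} is locally well posed in the algebra $H^2(\R)$ and conserves
$\norm\Phi$. The energies satisfy
\begin{equation}\label{energy}
\dot E=\lr{\psi,\dot V(z_1)\psi},\qquad
\dot{\mathcal E}=\lr{\Phi,\dot V_0\Phi}.
\end{equation}
As $b\ge0$, this bounds $\norm\Phi_{H^1}$ on bounded time intervals. The
inequality $\norm{|\Phi|^2\Phi}_{H^2}\ls\norm\Phi_\infty^2\norm\Phi_{H^2}$ and
Grönwall's lemma then give a global solution
$\Phi\in C(\R,H^2)\cap C^1(\R,L^2)$. Finally, an eigenfunction with eigenvalue
below the essential spectrum decays exponentially in the $L^2$-sense
\cite[Theorem~1]{Gri}, so $|y|\chi\in L^2$. Together with A2 and A3, this yields
\begin{gather}
\norm{\Phi'}+\norm\Phi_\infty+\norm{\Phi'}_\infty\ls1,\qquad
\norm\varphi_\infty\ls\eps^{-1},\qquad
\norm{\nabla\varphi}_\infty\ls\eps^{-2},\label{phi}\\
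\norm{(V-V_0)\varphi}+\norm{(\dot V-\dot V_0)\varphi}
\ls\norm{|y|\chi^\eps}\ls\eps.\label{taylor}
\end{gather}

\section{Proof of the main theorem}

We measure the distance from the condensate by the probability that at least one
of the first $k$ particles lies outside it.

\begin{definition}
Let $p:=|\varphi\rangle\langle\varphi|$ and $q:=1-p$, and let $p_j$, $q_j$ be
these projections acting on particle $j$. For $1\le k\le N$, set
\[
\Pi:=p_1\cdots p_k,\qquad \xi:=\Pi\psi,\qquad
\alpha_k:=1-\norm\xi^2=1-\lr{\varphi^{\otimes k},\gamma^{(k)}\varphi^{\otimes k}}.
\]
\end{definition}

\begin{lem}\label{lem:equiv}
We have $\alpha_1\le\alpha_k\le k\alpha_1$ and
$\alpha_k\le\Tr|\gamma^{(k)}-p^{\otimes k}|\le2\sqrt{\alpha_k}$.
\end{lem}

\begin{proof}
The first claim follows from $q_1\le1-\Pi\le q_1+\dots+q_k$. The lower bound on
the trace norm follows from
$\alpha_k=\Tr p^{\otimes k}(p^{\otimes k}-\gamma^{(k)})$. The upper bound is an
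equality if $\gamma^{(k)}$ has rank one, and follows in general from the triangle
inequality and the concavity of the square root.
\end{proof}

To see why a large $k$ helps, consider a product state $u^{\otimes N}$ in one
dimension and put $\nu=\norm{qu}^2$. The difficult part of $\dot\nu$ is cubic in
$qu$, and is bounded by a multiple of $\nu^{5/4}\norm{(qu)'}^{1/2}$. For a
superposition of such states only the mean kinetic energy is bounded, and this
does not close a Grönwall inequality for the mean of $\nu$. However,
$\alpha_k=1-(1-\nu)^k$, so in $\dot\alpha_k$ the factor $\nu^{5/4}$ becomes
$k(1-\nu)^{k-1}\nu^{5/4}\ls k^{-1/4}$. This is small for every $\nu$.
Proposition~\ref{prop:count} below is the rigorous form of this observation.

To apply it, we replace the interaction in two steps,
\[
Nw_\mu(z)\;\longrightarrow\;NU(z)\;\longrightarrow\;b\,v(x).
\]
The first step uses the zero-energy scattering solution $f$ of $w$. By
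\cite[Appendix~C]{LSSY}, it satisfies
\begin{equation}\label{scat}
2\Delta f=wf,\qquad 0\le f\le1,\qquad
f(z)=1-\frac a{|z|}\ \text{ for }|z|\ge1,\qquad \int_{\R^3}wf=8\pi a .
\end{equation}

\begin{definition}\label{def:g}
Fix a smooth function $\theta:\R^3\to[0,1]$ with $\theta=1$ for
$|z|\le\frac12$ and $\theta=0$ for $|z|\ge1$. Put $\ell:=\eps^{4/3}$ and
$\kappa:=N^{-1/3}+\eps^{1/3}$, and define
\[
g(z):=\theta\big(\tfrac z\ell\big)\Big(1-f\big(\tfrac z\mu\big)\Big),\qquad
U:=w_\mu(1-g)+2\Delta g,\qquad
v(x):=\frac1{2\kappa^2}\mathbf 1_{\{|x|\le\kappa^2\}} .
\]
\end{definition}

The first proposition says that exchanging $w_\mu$ for $U$ costs, up to small
errors, the time derivative of a small quantity.

\begin{prop}\label{prop:dt}
Let $k<N$ and $R:=\lr{\psi,g_{1N}\xi}$. Then $N|R|\ls\eps$ and
\[
\frac{\d}{\d t}\big(\alpha_k+2kN\Re R\big)
=2k\Im\lr{\psi,\big(NU_{1N}-b|\Phi(x_1)|^2\big)\xi}+O(k\kappa+k^2\kappa^3).
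\]
\end{prop}

The other two propositions are estimates at a fixed time. One performs the
dimensional reduction, and the other bounds the resulting one-dimensional term.

\begin{prop}\label{prop:red}
For $k<N$, we have $\big|\lr{\psi,(NU_{1N}-b\,v_{1N})\xi}\big|\ls\kappa$.
\end{prop}

\begin{prop}\label{prop:count}
For $k\le N/2$, we have
\[
\big|\Im\lr{\psi,\big(v_{1N}-|\Phi(x_1)|^2\big)\xi}\big|
\ls\frac{\alpha_k}k+k^{-3/2}+\kappa .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\sigma:=\alpha_1(0)+\kappa$, which tends to zero by A4 and
Lemma~\ref{lem:equiv}. We show that
\begin{equation}\label{main}
\sup_{|t|\le T}\alpha_1(t)\ls\sigma^{1/3}.
\end{equation}
We may assume $\sigma<1$. Choose $k:=\lfloor\sigma^{-2/3}\rfloor$. Then
$1\le k\le\kappa^{-2/3}\le N^{2/9}$, so that $k\le N/2$ and $k\kappa^2\le1$.
Combining the three propositions, integrating in time and using
$\alpha_k(0)\le k\alpha_1(0)$, we obtain
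\[
\alpha_k(t)\ls k\sigma+k^{-1/2}+\Big|\int_0^t\alpha_k(s)\d s\Big| .
\]
The constant does not depend on $k$. Grönwall's lemma therefore gives
$\alpha_1(t)\le\alpha_k(t)\ls k\sigma+k^{-1/2}\ls\sigma^{1/3}$. This proves
\eqref{main}, and \eqref{T1} follows by Lemma~\ref{lem:equiv}. By \eqref{energy}
and \eqref{taylor},
\[
|\dot E-\dot{\mathcal E}|
=\big|\Tr\dot V(\gamma^{(1)}-p)+\lr{\varphi,(\dot V-\dot V_0)\varphi}\big|
\ls\Tr|\gamma^{(1)}-p|+\eps ,
\]
so \eqref{T2} follows from \eqref{T1} by integration.
\end{proof}

Estimate \eqref{main} and Lemma~\ref{lem:equiv} also give a rate, which we have
not tried to optimise.

\begin{cor}\label{cor}
For $|t|\le T$ and $n\le N$,
\[
\Tr\big|\gamma^{(n)}(t)-p(t)^{\otimes n}\big|
\ls\sqrt n\,\Big(\Tr\big|\gamma^{(1)}(0)-p(0)\big|+N^{-1/3}+\eps^{1/3}\Big)^{1/6}.
\]
\end{cor}

\begin{remark}\label{rem:credit}
Grönwall estimates for functionals built from $p_j$ and $q_j$ are due to Pickl
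\cite{pickl2011}. In his language, $\alpha_k$ gives the weight
$1-\binom{N-m}{k}/\binom Nk$ to states with $m$ particles outside the
condensate. Another saturating weight appears in \cite{pickl2010}. The idea of
softening the interaction by a correction linear in $g$ comes from
\cite{pickl2015} and is central in \cite{BT}. Smooth truncations of $1-f$ are
used, for example, in \cite{NT,BK}. The a priori bounds in
Lemma~\ref{lem:apriori}(a) and (b) are essentially those of \cite{B1,BT}.
Broadening a contact interaction by means of Hölder continuity is an idea of
Rosenzweig \cite{Ros}, and the averaging argument leading to \eqref{pair} goes
back to \cite{KP,pickl2015}. All these steps are proved below.

The new point is that, with $\alpha_k$ and $k$ large, the a priori bounds
suffice. This removes the localised kinetic energy estimate of
\cite[Section~4.3]{BT}, together with its cutoffs in configuration space, the
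auxiliary scattering problem and the positivity lemma behind it. It also removes
the dependence on \cite{B1}. Moreover, $\Pi$ commutes with all interactions among
the last $N-k$ particles, so we need no calculus of weighted operators.
\end{remark}

\section{Proofs of the propositions}

\subsection{Preliminaries}

From now on $k<N$. We use the inequalities of Hardy and Sobolev in the form
\[
\big\lVert|\cdot-z'|^{-1}u\big\rVert\le2\norm{\nabla u}\quad\text{on }\R^3,
\qquad\qquad
\norm u_\infty^2\le\norm u\,\norm{u'}\quad\text{on }\R .
\]
We apply them in one variable and then integrate over the others. Let $p^\chi$
be the projection onto $\chi^\eps$ in the variable $y$, and set
\[
q^\chi:=1-p^\chi,\qquad P:=p_1^\chi p_N^\chi,\qquad
\lambda(z):=|z|^{-1}\mathbf 1_{\{|z|\le\ell\}} .
\]
Note that $\norm\lambda^2=4\pi\ell$.

\begin{lem}\label{lem:apriori}
Let $\Psi\in\{\psi,\xi\}$.
\begin{enumerate}[label=(\alph*)]
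\item For $i\ne j$ and $F\in L^2(\R^3)$,
\[
\onorm{F_{ij}p_i}\ls\eps^{-1}\norm F,\qquad
\onorm{w_{ij}^{1/2}p_i}\ls N^{-1/2},\qquad
\norm{w_{ij}^{1/2}\psi}\ls N^{-1/2}.
\]
\item For $j\in\{1,N\}$,
\[
\norm{\partial_{x_j}\Psi}\ls1,\qquad \norm{q_j^\chi\Psi}\ls\eps,\qquad
\norm{\nabla_j\Psi}\ls\eps^{-1},\qquad \norm{\nabla_jq^\chi_j\Psi}\ls1 .
\]
\item We have $\norm{\lambda_{1N}(1-P)\Psi}\ls1$ and
$\norm{\lambda_{1N}P\Psi}+\norm{\lambda_{1N}\Psi}\ls\eps^{-1/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{energy} and A4, $E(t)$ is bounded above. Since $V$ is bounded,
\begin{equation}\label{apriori}
\lr{\psi,K_1\psi}+\tfrac{N-1}2\norm{w_{12}^{1/2}\psi}^2\ls1,
\end{equation}
and both terms are non-negative. This gives the last bound in (a). The other two
follow from $\onorm{F_{ij}p_i}\le\norm\varphi_\infty\norm F$ and
$\int w_\mu=\eps^2N^{-1}\int w$.

For (b), note that $\lr{\xi,K_1\xi}\le\norm{\Phi'}^2$ and
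$\lr{\xi,K_N\xi}\le\lr{\psi,K_N\psi}$. Hence $\lr{\Psi,K_j\Psi}\ls1$ in all
cases. By A2 there are constants $c,C>0$ such that
\[
-\partial_x^2+c\,\eps^{-2}q^\chi\le K,\qquad -\Delta\le K+C\eps^{-2}.
\]
The first inequality gives the first two bounds. The second, applied to $\Psi$
and to $q_j^\chi\Psi$, gives the other two because $q^\chi$ commutes with
$K\ge0$.

For (c), write $1-P=q_1^\chi+p_1^\chi q_N^\chi$. The first bound follows from (b)
and Hardy's inequality, used in $z_1$ for the first summand and in $z_N$ for the
second. Next, $P\Psi=\chi^\eps(y_1)u$, where $u$ does not depend on $y_1$ and
$\norm u+\norm{\partial_{x_1}u}\ls1$. Sobolev's inequality in $x_1$ gives
\[
\norm{\lambda_{1N}P\Psi}^2
\le\norm\lambda^2\,\norm{\chi^\eps}_\infty^2\,\norm u\,\norm{\partial_{x_1}u}
\ls\ell\eps^{-2}=\eps^{-2/3}.
\]
Adding the two bounds controls $\norm{\lambda_{1N}\Psi}$.
\end{proof}

\subsection{Microscopic structure}

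\begin{lem}\label{lem:g}
The functions $g$, $\nabla g$ and $\Delta g$ are bounded, and
\[
0\le g(z)\ls\frac\mu{\mu+|z|},\qquad |\nabla g|\ls\mu\lambda^2,\qquad
|U|\ls\frac\mu\ell\lambda^2,\qquad \int_{\R^3}U=8\pi a\mu .
\]
In particular, $\norm U_{L^1}\ls\mu$.
\end{lem}

\begin{proof}
By \eqref{scat}, $1-f=(8\pi|\cdot|)^{-1}*(wf)$, where $wf$ is bounded and
supported in the unit ball. Hence $1-f\ls(1+|z|)^{-1}$,
$|\nabla f|\ls(1+|z|)^{-2}$, and $\Delta f$ is bounded. This gives the claims on
$g$.

For $|z|<\ell/2$ we have $g=1-f(\cdot/\mu)$, so $U=0$ there by \eqref{scat}. For
$|z|>\ell/2\ge\mu$ we have $w_\mu=0$ and $g=a\mu\,\theta(z/\ell)/|z|$. Thus
$|U|\ls\mu\ell^{-3}\mathbf 1_{\{|z|\le\ell\}}\le\mu\ell^{-1}\lambda^2$. Finally,
$g$ has compact support, so $\int U=\int w_\mu f(\cdot/\mu)=8\pi a\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dt}}

By Lemma~\ref{lem:g}, Hardy's inequality and Lemma~\ref{lem:apriori}(b),
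\begin{equation}\label{gpsi}
|R|\le\norm{g_{1N}\psi}\ls\mu\norm{\nabla_1\psi}\ls\eps/N .
\end{equation}
To compute the time derivatives, define
\[
A:=\sum_{j\le k}\big(V(z_j)-V_0(x_j)-b|\Phi(x_j)|^2\big),\qquad
W:=\sum_{i\le k}\ \sum_{j>i}w_{ij}.
\]
Then $\onorm A\ls k$, and $W$ has fewer than $kN$ terms. We have
$\ii\dot\varphi=h\varphi$ with $h:=K+V_0+b|\Phi|^2$, and hence
$\ii\dot\Pi=[\sum_{j\le k}h_j,\Pi]$. The operator $H-\sum_{j\le k}h_j-A-W$ acts
only on the last $N-k$ particles, so it commutes with $\Pi$. Therefore
$\ii\dot\xi=H\xi-[A+W,\Pi]\psi$. For $G=1$ and for $G=g_{1N}$, it follows that
\begin{equation}\label{dt}
-\ii\frac{\d}{\d t}\lr{\psi,G\xi}
=\lr{\psi,[H,G]\xi}+\lr{\psi,G[A+W,\Pi]\psi}.
\end{equation}
Here $\Pi$ preserves $\mathcal D(H)=\bigcap_j\mathcal D(K_j)$ because
$\varphi\in\mathcal D(K)$, and $g_{1N}$ preserves it because $g$, $\nabla g$ and
$\Delta g$ are bounded.

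\medskip\noindent\emph{The derivative of $\alpha_k$.}
For $G=1$, \eqref{dt} reads $\dot\alpha_k=2\Im\lr{\psi,(A+W)\xi}$. By
Lemma~\ref{lem:apriori}(a), each term of $W$ satisfies
\begin{equation}\label{Piw}
|\lr{\psi,w_{ij}\xi}|\le\norm{\Pi w_{ij}\psi}
\le\onorm{p_iw_{ij}^{1/2}}\,\norm{w_{ij}^{1/2}\psi}\ls N^{-1}.
\end{equation}
By symmetry, the $k(N-k)$ terms with $j>k$ all equal $\lr{\psi,w_{1N}\xi}$. There
are fewer than $k^2$ other terms. Using \eqref{taylor} for the part $V-V_0$ of
$A$, we find
\begin{equation}\label{dalpha}
\dot\alpha_k=2k\Im\lr{\psi,\big(Nw_{1N}-b|\Phi(x_1)|^2\big)\xi}
+O\big(k\eps+k^2/N\big).
\end{equation}

\noindent\emph{The derivative of $R$.}
We have $[H,g_{1N}]=-2(\Delta g)_{1N}-2(\nabla g)_{1N}\cdot(\nabla_1-\nabla_N)$,
and $-2\Delta g+w_\mu g=w_\mu-U$ by the definition of $U$. So for $G=g_{1N}$,
\eqref{dt} reads
\begin{equation}\label{dR}
-\ii\dot R=\lr{\psi,(w_{1N}-U_{1N})\xi}+r_1+r_2+r_3,
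\end{equation}
where
\begin{align*}
r_1&:=-2\lr{\psi,(\nabla g)_{1N}\cdot(\nabla_1-\nabla_N)\xi},\\
r_2&:=\lr{g_{1N}\psi,[A,\Pi]\psi-\Pi W\psi},\\
r_3&:=\lr{\psi,(W-w_{1N})g_{1N}\xi}.
\end{align*}

\noindent\emph{Estimate of $r_1$.}
Since $\xi=p_1\xi$, \eqref{phi} and Lemma~\ref{lem:apriori} give
\[
\norm{\lambda_{1N}\nabla_1\xi}+\norm{\lambda_{1N}\nabla_N\xi}
\ls\norm\lambda\big(\norm{\nabla\varphi}_\infty+\eps^{-1}\norm{\nabla_N\xi}\big)
\ls\eps^{-4/3}.
\]
As $|\nabla g|\ls\mu\lambda^2$, it follows that
$|r_1|\ls\mu\,\norm{\lambda_{1N}\psi}\,\eps^{-4/3}\ls\eps^{1/3}/N$.

\medskip\noindent\emph{Estimate of $r_2$.}
By \eqref{Piw} we have $\norm{\Pi W\psi}\ls k$. Hence $|r_2|\ls k\eps/N$ by
\eqref{gpsi}.

\medskip\noindent\emph{Estimate of $r_3$.}
Consider a term $w_{ij}$ of $W$ with $(i,j)\ne(1,N)$. Put $m:=j$ if $i=1$, and
$m:=1$ otherwise. The indices $i$, $m$, $N$ are then distinct, and
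$|z_m-z_1|\le\mu$ on the support of $w_{ij}$. On this support,
\[
g_{1N}\ls\frac\mu{\mu+|z_1-z_N|}\le\frac\mu{|z_m-z_N|}.
\]
The last function commutes with $p_i$, and $\xi=p_i\xi$. Hardy's inequality in
$z_N$ gives
\[
\norm{w_{ij}^{1/2}g_{1N}\xi}
\ls\mu\,\onorm{w_{ij}^{1/2}p_i}\,\big\lVert|z_m-z_N|^{-1}\xi\big\rVert
\ls\mu N^{-1/2}\norm{\nabla_N\xi}\ls\eps N^{-3/2}.
\]
We multiply by $\norm{w_{ij}^{1/2}\psi}\ls N^{-1/2}$ and sum over fewer than $kN$
pairs. This yields $|r_3|\ls k\eps/N$.

\medskip
The imaginary part of \eqref{dR} now gives
\[
N\Re\dot R=N\Im\lr{\psi,(U_{1N}-w_{1N})\xi}+O(\eps^{1/3}+k\eps).
\]
Multiply this by $2k$ and add \eqref{dalpha}. The terms containing $w_{1N}$
cancel, and the error is of the stated size because $\eps^{1/3}\le\kappa$ and
$\eps+N^{-1}\le\kappa^3$.\qed

\subsection{Proof of Proposition~\ref{prop:red}}

We first project particles $1$ and $N$ onto the transverse ground state. By
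Lemma~\ref{lem:g} we have $N|U|\ls\eps^{2/3}\lambda^2$, so
Lemma~\ref{lem:apriori}(c) gives
\[
N\big|\lr{\psi,U_{1N}\xi}-\lr{P\psi,U_{1N}P\xi}\big|
=N\big|\lr{(1-P)\psi,U_{1N}\xi}+\lr{P\psi,U_{1N}(1-P)\xi}\big|\ls\eps^{1/3}.
\]
Since $v_{1N}$ commutes with $P$, Lemma~\ref{lem:apriori}(b) gives
\[
\big|\lr{\psi,v_{1N}\xi}-\lr{P\psi,v_{1N}P\xi}\big|
\le\norm v_\infty\norm{(1-P)\psi}\ls\eps\kappa^{-2}\le\kappa .
\]

It remains to compare the projected terms. For $\Psi\in\{\psi,\xi\}$, write
$P\Psi=\chi^\eps(y_1)\chi^\eps(y_N)\widetilde\Psi$ and use $x=x_1-x_N$ as a
coordinate in place of $x_1$. We regard $\widetilde\Psi$ as a function of $x$
with values in the $L^2$-space of the variables $x_N,z_2,\dots,z_{N-1}$. Its
$H^1$-norm in $x$ is $O(1)$ by Lemma~\ref{lem:apriori}(b), so it is bounded and
Hölder continuous with exponent $\frac12$. Consequently
$F(x):=\lr{\widetilde\psi(x),\widetilde\xi(x)}$ satisfies
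\[
|F(x)|\ls1,\qquad |F(x)-F(0)|\ls|x|^{1/2}.
\]
By A2, the function $\Gamma(y):=\int\chi(y'+y)^2\chi(y')^2\d y'$ is bounded and
Lipschitz, and $8\pi a\,\Gamma(0)=b$. We integrate out the transverse variables
at fixed $y=y_1-y_N$ and use Lemma~\ref{lem:g}. This gives
\begin{align*}
N\lr{P\psi,U_{1N}P\xi}
&=\frac1\mu\int_{\R^3}U(x,y)\,F(x)\,\Gamma\big(\tfrac y\eps\big)\d x\d y
=bF(0)+O\big(\ell^{1/2}+\ell/\eps\big),\\
b\lr{P\psi,v_{1N}P\xi}&=b\int_\R v(x)F(x)\d x=bF(0)+O(\kappa).
\end{align*}
The claim follows because $\ell^{1/2}\le\ell/\eps=\eps^{1/3}\le\kappa$.\qed

\subsection{Proof of Proposition~\ref{prop:count}}

Let $\rho:=v*|\Phi|^2$. By \eqref{phi},
$\norm{\rho-|\Phi|^2}_\infty\ls\kappa^2\ls\kappa$, so we may replace $|\Phi|^2$
by $\rho$. For $j>k$, define
\[
D_j:=v_{1j}-\rho(x_1),\qquad S_j:=q_jD_jp_j,
\qquad\text{and put}\qquad \zeta:=q_1p_2\cdots p_k\psi .
\]
The operator $D_N$ commutes with $p_2\cdots p_k$, and
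$p_2\cdots p_k\psi=\xi+\zeta$. Further, $\lr{\xi,D_N\xi}$ is real, and
$p_ND_Np_N=0$ by the choice of $\rho$. Hence
\begin{equation}\label{split}
\Im\lr{\psi,D_N\xi}
=\Im\Big(\lr{\zeta,S_N^*\xi}+\lr{\zeta,S_N\xi}+\lr{q_N\zeta,D_Nq_N\xi}\Big).
\end{equation}
We will use that $\onorm{v_{1N}^{1/2}p_1}$ and $\onorm{v_{1N}^{1/2}p_N}$ are at
most $\norm\Phi_\infty$. In particular, $\onorm{p_ND_Np_1}\ls1$ and
$\onorm{S_N}\ls\norm v_\infty^{1/2}\ls\kappa^{-1}$.

\medskip\noindent\emph{Counting.}
Let $\Psi$ be symmetric in the particles of an index set $I$. The projections
$Q_J:=\prod_{j\in J}q_j\prod_{j\in I\setminus J}p_j$, $J\subset I$, are mutually
orthogonal, and $\norm{Q_J\Psi}$ depends only on $|J|$. Thus
\[
\binom{|I|}{|J|}\norm{Q_J\Psi}^2\le\norm\Psi^2-\norm{Q_\emptyset\Psi}^2
\qquad\text{for }J\ne\emptyset .
\]
We apply this three times:
\begin{align}
\norm\zeta^2&\le\alpha_k/k
&&\big(\Psi=\psi,\ I=\{1,\dots,k\},\ J=\{1\}\big),\label{c1}\\
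\norm{q_N\zeta}^2&\le2/k^2
&&\big(\Psi=\psi,\ I=\{1,\dots,k,N\},\ J=\{1,N\}\big),\label{c2}\\
\norm{\partial_{x_1}q_N\zeta}^2&\ls1/k
&&\big(\Psi=\partial_{x_1}q_1\psi,\ I=\{2,\dots,k,N\},\ J=\{N\}\big).\label{c3}
\end{align}
In \eqref{c3} we used
$\norm{\partial_{x_1}q_1\psi}\le\norm{\partial_{x_1}\psi}+\norm{\Phi'}\ls1$. By
symmetry we also have $\norm{q_N\xi}\le\norm{q_Np_2\cdots p_k\psi}=\norm\zeta$.

\medskip\noindent\emph{The first term of \eqref{split}.}
Since $S_N^*\xi=p_ND_Np_1\,q_N\xi$, we have $\norm{S_N^*\xi}\ls\norm\zeta$. This
term is therefore $O(\norm\zeta^2)$.

\medskip\noindent\emph{The second term.}
Both $\zeta$ and $\xi$ are symmetric in the last $N-k$ particles, so $S_N$ may be
replaced by the average $\overline S:=(N-k)^{-1}\sum_{j>k}S_j$. For $i\ne j$, the
operators $S_i^*$ and $S_j$ commute, because they involve particle $1$ only
through multiplication by functions of $x_1$. Hence
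\[
|\lr{S_i\xi,S_j\xi}|=|\lr{S_j^*\xi,S_i^*\xi}|\le\norm{S_N^*\xi}^2 .
\]
Expanding the square and using $N-k\ge N/2$ and $N^{-1}\le\kappa^3$, we get
\begin{equation}\label{pair}
\norm{\overline S\xi}^2\le\frac{\onorm{S_N}^2}{N-k}+\norm{S_N^*\xi}^2
\ls\kappa+\norm\zeta^2 .
\end{equation}
So the second term is $O(\norm\zeta^2+\kappa)$.

\medskip\noindent\emph{The third term.}
Sobolev's inequality in $x_1$, together with $\int v=1$, \eqref{c2} and
\eqref{c3}, gives
\[
\norm{v_{1N}^{1/2}q_N\zeta}^2
\le\norm{q_N\zeta}\,\norm{\partial_{x_1}q_N\zeta}\ls k^{-3/2}.
\]
As $q_N\xi=p_1q_N\xi$, we conclude that
\[
|\lr{q_N\zeta,D_Nq_N\xi}|
\le\Big(\norm{v_{1N}^{1/2}q_N\zeta}\,\onorm{v_{1N}^{1/2}p_1}
+\norm\rho_\infty\norm\zeta\Big)\norm{q_N\xi}
\ls k^{-3/2}+\norm\zeta^2 .
\]
Altogether, \eqref{split} is $O(\norm\zeta^2+k^{-3/2}+\kappa)$, and \eqref{c1}
completes the proof.\qed

\end{document}
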